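\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Corep}{\mathsf{Corep}}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ot}{\otimes}
\def\1{_{(1)}}
\def\2{_{(2)}}
\def\3{_{(3)}}

\begin{document}

\title[Pointed braided tensor categories: a short proof]
{A short proof of the classification of pointed braided tensor categories with a fiber functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bontea and Nikshych showed that every finite pointed braided tensor category with a fiber functor
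comes from a quantum linear space equipped with a bilinear form. We prove their theorem using only
textbook facts about Hopf algebras. The main observation is that the required twisting $2$-cocycle
is supplied by the braiding: it is the $r$-form itself, with the skew-primitive generators rescaled
by $1/\sqrt{2}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$. Tensor categories over $k$
are finite, and Hopf algebras and their comodules have finite dimension.

A tensor category is \emph{pointed} when each of its simple objects is invertible. Joyal and Street
\cite{JS93} classified the semisimple pointed braided categories. Those with a fiber functor are the
categories $\C(\Gamma,r_0)$ of vector spaces graded by a finite abelian group $\Gamma$, braided by a
bicharacter $r_0$. Bontea and Nikshych removed the assumption of semisimplicity
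\cite[Theorem 1.1]{BN17}. We give a new proof of their theorem, including the existence and
uniqueness of the braiding attached to given data.

\begin{theorem}\label{main}
Let $\Gamma$ be a finite abelian group, $r_0$ a bicharacter of $\Gamma$, $V$ an object of
$\Z_{sym}(\C(\Gamma,r_0))_-$, and $r_1:V\ot V\to k$ a morphism. The Hopf algebra $\B(V)\#k[\Gamma]$
has a unique $r$-form $r$ extending $r_0$ and $r_1$. Every pointed braided tensor category with a
fiber functor is braided equivalent to one of the resulting categories
\[
\C(\Gamma,r_0,V,r_1):=\Corep(\B(V)\#k[\Gamma],\,r).
\]
\end{theorem}

The notation $\Z_{sym}(\C(\Gamma,r_0))_-$ stands for the odd part of the symmetric center. Its
objects are the graded spaces supported on those $g\in\Gamma$ for which
\[
r_0(g,g)=-1\qquad\text{and}\qquad r_0(g,h)\,r_0(h,g)=1\quad\text{for all }h\in\Gamma.
\]

The difficulty lies in showing that a pointed co-quasitriangular Hopf algebra $(H,r)$ is a cocycle
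deformation of some $\B(V)\#k[\Gamma]$. In \cite{BN17} this is deduced from three results:
Angiono's generation theorem \cite{An13}, which rests on the classification of Nichols algebras of
diagonal type; the classification of liftings of quantum linear spaces by Andruskiewitsch and
Schneider \cite{AS98}; and Masuoka's theorem that these liftings are cocycle deformations
\cite{Ma01}. Earlier, Huang and Liu \cite{HL10} had found generators and relations for $H$, using
\cite{AS98} and the cotriangular case of the generation theorem, due to Andruskiewitsch, Etingof and
Gelaki \cite{AEG01}. Explicit cocycles for liftings of quantum linear spaces were constructed by
Grunenfelder and Mastnak \cite{GM07}, using exponentials, and by Ardizzoni, Beattie and Menini
\cite{ABM10}.

We use none of these results. The relations of $H$ are simply the commutativity axiom for $r$
written out on generators, and they resemble those of a Clifford algebra. Now $r$ is itself a
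$2$-cocycle, and twisting by it reverses the multiplication. We twist half as far. After passing to
a quotient of $H$ on which $r$ is still defined, the skew-primitive generators can be rescaled by
$1/\sqrt2$, and $r$ pulls back to a new cocycle on $H$. This cocycle replaces the product of two
generators by its antisymmetrization, as in Chevalley's identification of a Clifford algebra with an
exterior algebra. We do not know of an earlier use of this rescaling.

The other ingredients are known ideas, which become short in this setting. We prove generation by
showing that certain skew-primitive elements of the graded dual vanish, a strategy of
Andruskiewitsch and Schneider \cite{AS10}. We prove linear independence with skew derivations, which
go back to Nichols \cite{Ni78}. The $r$-forms on $\B(V)\#k[\Gamma]$, described in dual form by Nenciu
\cite{Ne04}, are obtained as in \cite{BN17} from a homomorphism into the dual Hopf algebra. The
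relations needed for this homomorphism are the ones already found in the proof of generation.

Section~\ref{prelim} lists the standard facts that we assume. Section~\ref{qls} contains the lemma
on the graded dual, and Section~\ref{proof} proves Theorem~\ref{main}. The further results of
\cite{BN17}, on equivalences, centers and ribbon structures, are not discussed here.

\section{Preliminaries}\label{prelim}

\subsection{Pointed Hopf algebras}

We write $\Delta(a)=a\1\ot a\2$. For a group-like element $g$, we call $x$ \emph{$g$-primitive} if
$\Delta(x)=g\ot x+x\ot 1$. Let $H$ be a pointed Hopf algebra with group of group-likes $\Gamma$ and
coradical filtration $k[\Gamma]=H_0\subset H_1\subset\cdots$. We use two facts.
\begin{enumerate}
\item[(P1)] The space $\gr H=\bigoplus_m H_m/H_{m-1}$ is a graded Hopf algebra, and
$H_m=(J^{m+1})^\perp$, where $J$ is the Jacobson radical of $H^*$ \cite[Section 5.2]{M93}.
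In particular, the algebra $(\gr H)^*=\bigoplus_m J^m/J^{m+1}$ is generated in degrees $0$ and $1$.
\item[(P2)] For each $g\in\Gamma$ let $V_g$ be a complement to $k(1-g)$ in the space of
$g$-primitive elements. Then $H_1=H_0\oplus\bigoplus_{g,h\in\Gamma}hV_g$. This is the Taft--Wilson
theorem \cite[Theorem 5.4.1]{M93}.
\end{enumerate}

\subsection{Braidings and $r$-forms}

A \emph{skew pairing} on a Hopf algebra $H$ is a bilinear form $r$ such that $a\mapsto r(a,-)$ is a
bialgebra map $H\to H^{*\cop}$. This means that $r(1,-)=r(-,1)=\eps$ and
\begin{equation}\label{pairing}
r(ab,c)=r(a,c\1)\,r(b,c\2),\qquad r(a,bc)=r(a\1,c)\,r(a\2,b).
\end{equation}
Such a form has convolution inverse $(a,b)\mapsto r(S(a),b)$. If $g$ is group-like, then $r(g,-)$
and $r(-,g)$ are algebra maps $H\to k$. A skew pairing is an \emph{$r$-form}, and $(H,r)$ is
\emph{co-quasitriangular}, if
\begin{equation}\label{comm}
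r(a\1,b\1)\,a\2b\2=b\1a\1\,r(a\2,b\2)\qquad\text{for all }a,b\in H.
\end{equation}
By Tannakian reconstruction \cite[Sections 5.3 and 8.3]{EGNO15}, a braided tensor category with a
fiber functor is equivalent to the category $\Corep(H,r)$ of comodules over a co-quasitriangular Hopf
algebra. The category is pointed exactly when $H$ is.

The next lemma is standard; compare \cite{Do93} and \cite[Section 4]{BN17}.

\begin{lemma}\label{generators}
Suppose that a subcoalgebra $C$ generates $H$ as an algebra. Then a skew pairing on $H$ is determined
by its restriction to $C\times C$, and it is an $r$-form if \eqref{comm} holds on $C\times C$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{pairing}. Let $A,B,D$ be subcoalgebras and let $a\in A$,
$b\in B$, $d\in D$. If \eqref{comm} holds on $A\times D$ and $B\times D$, then it holds on
$AB\times D$:
\begin{align*}
r(a\1b\1,d\1)\,a\2b\2d\2&=r(a\1,d\1)\,a\2d\2b\1\,r(b\2,d\3)\\
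&=d\1a\1b\1\,r(a\2b\2,d\2).
\end{align*}
If it holds on $D\times A$ and $D\times B$, then it holds on $D\times AB$:
\begin{align*}
r(d\1,a\1b\1)\,d\2a\2b\2&=r(d\1,b\1)\,a\1d\2b\2\,r(d\3,a\2)\\
&=a\1b\1d\1\,r(d\2,a\2b\2).
\end{align*}
By induction it holds on $C^l\times C^m$ for all $l,m$.
\end{proof}

\subsection{Twisting by $2$-cocycles}

A \emph{$2$-cocycle} on $H$ is a convolution invertible bilinear form $\sigma$ with
$\sigma(1,-)=\sigma(-,1)=\eps$ and
\[
\sigma(a\1,b\1)\,\sigma(a\2b\2,c)=\sigma(b\1,c\1)\,\sigma(a,b\2c\2).
\]
Cocycles pull back along bialgebra maps. The twisted Hopf algebra $H^\sigma$ is the coalgebra $H$
with the product $a\cdot b$ determined by
\begin{equation}\label{twist}
\sigma(a\1,b\1)\,a\2b\2=(a\1\cdot b\1)\,\sigma(a\2,b\2).
\end{equation}
If $r$ is an $r$-form on $H$, then $r^\sigma=\sigma_{21}*r*\sigma^{-1}$ is an $r$-form on $H^\sigma$,
and $\Corep(H,r)$ is braided equivalent to $\Corep(H^\sigma,r^\sigma)$. This is Drinfeld's twisting
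\cite[Sections 5.14 and 8.3]{EGNO15} in dual form.

It is well known that every $r$-form is a $2$-cocycle \cite{Do93,DT94}. Indeed, by \eqref{comm} and
\eqref{pairing},
\[
r(a\1,b\1)\,r(a\2b\2,c)=r(b\1a\1,c)\,r(a\2,b\2)=r(b\1,c\1)\,r(a,b\2c\2).
\]
Equation \eqref{comm} is the case $\sigma=r$, $a\cdot b=ba$ of \eqref{twist}, so one computation
will serve for both.

\begin{lemma}\label{expand}
Let $\Gamma$ be the group of group-likes of $H$, and let $V$ be spanned by $g_i$-primitive elements
$x_i$. Let $\sigma$ be a skew pairing or a $2$-cocycle that vanishes on $\Gamma\times V$ and
$V\times\Gamma$. A bilinear operation $a\cdot b$ on $H$ satisfies \eqref{twist} for all
$a,b\in k[\Gamma]+V$ if and only if
\begin{gather*}
g\cdot h=gh,\qquad g\cdot x_i=\sigma(g,g_i)\,gx_i,\qquad x_i\cdot g=\sigma(g_i,g)\,x_ig,\\
x_i\cdot x_j=\sigma(g_i,g_j)\,x_ix_j+\sigma(x_i,x_j)(1-g_ig_j)
\end{gather*}
for all $g,h\in\Gamma$ and all $i,j$.
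\end{lemma}

\begin{proof}
Substitute $(g,h)$, $(g,x_i)$, $(x_i,g)$ and $(x_i,x_j)$ in \eqref{twist}, noting that
$\sigma(g,h)\ne0$.
\end{proof}

\section{Quantum linear spaces and their duals}\label{qls}

\subsection{The Hopf algebra $\B(V)\#k[\Gamma]$}

Let $V$ be an object of $\Z_{sym}(\C(\Gamma,r_0))_-$, with a homogeneous basis $x_1,\dots,x_n$ of
degrees $g_1,\dots,g_n$. Put
\begin{equation}\label{chi}
\chi_i=r_0(g_i,-)=r_0(-,g_i)^{-1}\in\widehat\Gamma,\qquad q_{ij}=\chi_j(g_i).
\end{equation}
Then $q_{ii}=-1$ and $q_{ij}q_{ji}=1$. As in \cite{AS98,BN17}, $\B(V)\#k[\Gamma]$ is the Hopf algebra
generated by $k[\Gamma]$ and $g_i$-primitive elements $x_i$, subject to
\begin{equation}\label{qlsrel}
gx_i=\chi_i(g)\,x_ig,\qquad x_ix_j=q_{ij}\,x_jx_i\qquad(g\in\Gamma,\ 1\le i,j\le n).
\end{equation}
The case $i=j$ says that $x_i^2=0$. This Hopf algebra is graded, with $\Gamma$ in degree $0$ and the
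$x_i$ in degree $1$. It has the basis $gx_P$, where $g\in\Gamma$, $P\subseteq\{1,\dots,n\}$, and $x_P$
is the product of the $x_i$ with $i\in P$ in increasing order.

\subsection{Relations in the graded dual}

Finite dimensionality and characteristic $0$ enter through the following familiar fact.

\begin{lemma}\label{vanish}
In a graded Hopf algebra, let $a$ be a group-like element of degree $0$ and $z$ a homogeneous
$a$-primitive element of positive degree. If $az=za$, then $z=0$.
\end{lemma}

\begin{proof}
The element $z$ is nilpotent. If $z\ne0$, take the least $m\ge2$ with $z^m=0$. Then
\[
0=(a\ot z+z\ot1)^m=\sum_{l=0}^m\binom ml\,a^lz^{m-l}\ot z^l.
\]
The terms have distinct bidegrees, and the term with $l=1$ is non-zero, a contradiction.
\end{proof}

We will apply the next lemma twice, to $\gr H$ and to $\B(V)\#k[\Gamma]$.

\begin{lemma}\label{dual}
Let $g_i,\chi_i,q_{ij}$ be as above. Let $K=\bigoplus_{m\ge0}K(m)$ be a graded Hopf algebra such
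that $K(0)=k[\Gamma]$ and $K(1)$ has a basis $gx_i$ $(g\in\Gamma,\ 1\le i\le n)$, where $x_i$ is
$g_i$-primitive and $gx_i=\chi_i(g)x_ig$. Regard characters $\gamma\in\widehat\Gamma$ as group-like
elements of degree $0$ in $K^*$, and define $\xi_i\in K^*$ of degree $1$ by
$\xi_i(gx_j)=\delta_{ij}$.
\begin{enumerate}
\item[(i)] In $K^{*\cop}$ the element $\xi_i$ is $\chi_i^{-1}$-primitive, and
\[
\gamma\xi_i=\gamma(g_i)\,\xi_i\gamma,\qquad \xi_i\xi_j=q_{ij}\,\xi_j\xi_i.
\]
\item[(ii)] If $K^*$ is generated in degrees $0$ and $1$, then the $gx_P$ form a basis of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is the identity
\begin{equation}\label{leibniz}
\xi_i(ab)=\xi_i(a)\,\chi_i^{-1}(b)+\eps(a)\,\xi_i(b).
\end{equation}
For reasons of degree it suffices to check it on the pairs $(h,gx_j)$ and $(gx_j,h)$. There both
sides equal $\delta_{ij}$ and $\delta_{ij}\chi_i(h)^{-1}$, respectively. Next,
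$\Delta(gx_j)=gg_j\ot gx_j+gx_j\ot g$ gives
\begin{equation}\label{degone}
(\gamma\xi_i)(gx_j)=\delta_{ij}\,\gamma(gg_i),\qquad(\xi_i\gamma)(gx_j)=\delta_{ij}\,\gamma(g),
\end{equation}
so $\gamma\xi_i=\gamma(g_i)\xi_i\gamma$. In particular, $a_i:=\chi_i^{-1}$ satisfies
$a_i\xi_j=q_{ij}\xi_ja_i$. In $K^{*\cop}$ the coproduct of $z=\xi_i\xi_j-q_{ij}\xi_j\xi_i$ is
\[
a_ia_j\ot z+z\ot1+(a_i\xi_j-q_{ij}\xi_ja_i)\ot\xi_i+(\xi_ia_j-q_{ij}a_j\xi_i)\ot\xi_j.
\]
Both brackets vanish, so $z$ is $a_ia_j$-primitive. Conjugation by $a_ia_j$ multiplies $z$ by
$q_{ii}q_{ij}q_{ji}q_{jj}=1$. Hence $z=0$ by Lemma~\ref{vanish}.

(ii) By \eqref{degone}, the $\xi_i\gamma$ span the degree $1$ part of $K^*$. So $\widehat\Gamma$ and
the $\xi_i$ generate $K^*$. The relations in (i), which include $\xi_i^2=0$, now give
$\dim K\le2^n|\Gamma|$.

It remains to show that the $gx_P$ are independent. Put $\partial_i(a)=\xi_i(a\1)a\2$. Then
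$\partial_i(g)=0$, and \eqref{leibniz} gives
\[
\partial_i(ax_j)=q_{ij}\,\partial_i(a)\,x_j+\delta_{ij}\,a.
\]
Thus $\partial_i(gx_P)$ is a non-zero multiple of $gx_{P\setminus\{i\}}$ if $i\in P$, and is zero
otherwise. Given a non-trivial linear relation among the $gx_P$, choose a maximal set $P$ occurring
in it and apply $\prod_{i\in P}\partial_i$. The result is a non-trivial linear relation among the
elements of $\Gamma$, which is impossible.
\end{proof}

\section{Pointed co-quasitriangular Hopf algebras (Proof of Theorem~\ref{main})}\label{proof}

\subsection{Generators and relations}

Let $(H,r)$ be a pointed co-quasitriangular Hopf algebra with group of group-likes $\Gamma$. By
\eqref{pairing} and \eqref{comm}, the restriction $r_0=r|_{\Gamma\times\Gamma}$ is a bicharacter and
$\Gamma$ is abelian.

Call a family $x_1,\dots,x_n\in H$ \emph{adapted} if each $x_i$ is $g_i$-primitive and satisfies
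$gx_i=\chi_i(g)x_ig$ for some $g_i\in\Gamma$ and $\chi_i\in\widehat\Gamma$, and the elements $gx_i$
form a basis of $H_1$ modulo $H_0$. Adapted families exist: in (P2), choose each $V_g$ stable under
conjugation by $\Gamma$ and take a basis of common eigenvectors.

\begin{proposition}\label{presentation}
Let $V$ be the span of an adapted family, graded by $\deg x_i=g_i$. Then $r$ vanishes on
$\Gamma\times V$ and $V\times\Gamma$, the object $V$ lies in $\Z_{sym}(\C(\Gamma,r_0))_-$, and the
$\chi_i$ are given by \eqref{chi}. The algebra $H$ is generated by $k[\Gamma]$ and the $x_i$, with
defining relations
\begin{equation}\label{clifford}
gx_i=\chi_i(g)\,x_ig,\qquad x_ix_j-q_{ij}\,x_jx_i=r(x_j,x_i)(1-g_ig_j).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{vanish}, applied to the class of $x_i$ in $\gr H$, shows that $\chi_i(g_i)\ne1$. Since
$g_ix_i=\chi_i(g_i)x_ig_i$, every algebra map $H\to k$ kills $x_i$. In particular,
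$r(g,x_i)=r(x_i,g)=0$. Now Lemma~\ref{expand}, with $\sigma=r$ and $a\cdot b=ba$, gives
\begin{gather*}
x_ig=r_0(g,g_i)\,gx_i,\qquad gx_i=r_0(g_i,g)\,x_ig,\\
x_ix_j=r_0(g_j,g_i)\,x_jx_i+r(x_j,x_i)(1-g_ig_j).
\end{gather*}
This proves \eqref{chi} and \eqref{clifford}. By \eqref{chi}, the scalar $r_0(g_i,g_i)=\chi_i(g_i)$ is
its own inverse, so it equals $-1$. Hence $V\in\Z_{sym}(\C(\Gamma,r_0))_-$.

By (P1) and Lemma~\ref{dual}(ii), the $gx_P$ form a basis of $\gr H$, and therefore of $H$. They also
span the abstract algebra defined by \eqref{clifford}, so that algebra is $H$.
\end{proof}

\subsection{Rescaling the $r$-form}

We keep the notation above and remove the right-hand side of the second relation in
\eqref{clifford}.

\begin{proposition}\label{half}
There is a $2$-cocycle $\sigma$ on $H$ such that, for $r_0'=r^\sigma|_{\Gamma\times\Gamma}$, the
graded space $V$ lies in $\Z_{sym}(\C(\Gamma,r_0'))_-$ and $H^\sigma$ is the Hopf algebra
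$\B(V)\#k[\Gamma]$ attached to $(\Gamma,r_0',V)$.
\end{proposition}

\begin{proof}
Let $N=\{z\in\Gamma\mid r_0(z,-)=r_0(-,z)=1\}$, and let $I$ be the Hopf ideal of $H$ generated by the
elements $1-z$, $z\in N$. For $z\in N$ the algebra maps $r(z,-)$ and $r(-,z)$ agree with $\eps$ on the
generators of $H$. So $1-z$ lies in the left and right kernels of $r$. These kernels are ideals by
\eqref{pairing}, hence $r$ descends to an $r$-form $\bar r$ on $H/I$.

Consider the second relation in \eqref{clifford}. Conjugation by $g\in\Gamma$ multiplies its left side
by $(\chi_i\chi_j)(g)$ and fixes its right side. So either both sides are zero, or $\chi_i\chi_j=1$
and then $g_ig_j\in N$ by \eqref{chi}. In either case both sides vanish in $H/I$. It follows that
\[
p(g)=g+I,\qquad p(x_i)=\tfrac1{\sqrt2}\,x_i+I
\]
respects the defining relations \eqref{clifford}. It also respects the coproducts and counits of the
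generators, so it defines a bialgebra map $p:H\to H/I$. Put
\[
\sigma=\bar r\circ(p\ot p).
\]
This is a $2$-cocycle, because $\bar r$ is one. It agrees with $r$ on $\Gamma\times\Gamma$, vanishes
on $\Gamma\times V$ and $V\times\Gamma$, and equals $\frac12r$ on $V\times V$.

By Lemma~\ref{expand}, \eqref{chi} and \eqref{clifford}, the product of $H^\sigma$ satisfies
$g\cdot h=gh$, $g\cdot x_i=x_ig$, $x_i\cdot g=gx_i$, and
\[
x_i\cdot x_j=q_{ji}\,x_ix_j+\tfrac12\,r(x_i,x_j)(1-g_ig_j)=\tfrac12\,(q_{ji}\,x_ix_j+x_jx_i).
\]
Consequently
\begin{equation}\label{newrel}
g\cdot x_i=\chi_i(g)^{-1}\,x_i\cdot g,\qquad x_i\cdot x_j-q_{ij}^{-1}\,x_j\cdot x_i=0.
\end{equation}
The coalgebra has not changed, so $H^\sigma$ is pointed and the $x_i$ are an adapted family in it,
with characters $\chi_i^{-1}$. Apply Proposition~\ref{presentation} to $(H^\sigma,r^\sigma)$. It shows
that $V\in\Z_{sym}(\C(\Gamma,r_0'))_-$ and presents $H^\sigma$ by relations of the form
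\eqref{clifford}. By \eqref{newrel}, the elements $r^\sigma(x_j,x_i)(1-g_ig_j)\in k[\Gamma]$ in these
relations are zero. What remains is \eqref{qlsrel} for $(\Gamma,r_0',V)$.
\end{proof}

\subsection{The $r$-forms on $\B(V)\#k[\Gamma]$}

\begin{proposition}\label{forms}
Let $V$ be any object of $\Z_{sym}(\C(\Gamma,r_0))_-$ and let $E=\B(V)\#k[\Gamma]$. Restriction to
$V\ot V$ is a bijection from the $r$-forms on $E$ extending $r_0$ to the morphisms $V\ot V\to k$.
\end{proposition}

\begin{proof}
Let $r$ be a skew pairing on $E$ extending $r_0$, and put $r_1=r|_{V\ot V}$. Since $x_i^2=0$, the
algebra maps $r(g,-)$ and $r(-,g)$ vanish on $V$. By Lemma~\ref{generators} for $C=k[\Gamma]+V$, the
pairing $r$ is determined by $r_1$. By the same lemma, Lemma~\ref{expand} and \eqref{qlsrel}, it is
an $r$-form if and only if $r_1(x_i,x_j)(1-g_ig_j)=0$ for all $i,j$. This says exactly that $r_1$ is
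a morphism.

It remains to extend a given morphism $r_1$ to a skew pairing. In the notation of Lemma~\ref{dual}
for $K=E$, put
\[
\gamma_g=r_0(g,-),\qquad\eta_i=\sum_lr_1(x_i,x_l)\,\xi_l.
\]
If $\xi_l$ occurs in $\eta_i$, then $g_l=g_i^{-1}$, and so $\chi_l^{-1}=\chi_i=\gamma_{g_i}$. If also
$\xi_m$ occurs in $\eta_j$, then $q_{lm}=\chi_j^{-1}(g_i^{-1})=q_{ij}$. Lemma~\ref{dual}(i) therefore
shows that $\eta_i$ is $\gamma_{g_i}$-primitive in $E^{*\cop}$ and that
\[
\gamma_g\eta_i=r_0(g,g_i^{-1})\,\eta_i\gamma_g=\chi_i(g)\,\eta_i\gamma_g,\qquad
\eta_i\eta_j=q_{ij}\,\eta_j\eta_i.
\]
Hence $g\mapsto\gamma_g$, $x_i\mapsto\eta_i$ defines a bialgebra map $E\to E^{*\cop}$. The
corresponding skew pairing extends $r_0$ and $r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Proposition~\ref{forms}. A pointed braided tensor category with a
fiber functor is equivalent to $\Corep(H,r)$ with $H$ pointed, and hence to
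$\Corep(H^\sigma,r^\sigma)$ for the cocycle $\sigma$ of Proposition~\ref{half}. By
Propositions~\ref{half} and~\ref{forms}, the restriction $r_1'=r^\sigma|_{V\ot V}$ is a morphism and
this last category is $\C(\Gamma,r_0',V,r_1')$.
\end{proof}

\begin{example}
Let $H$ be generated by a group-like element $g$ and a $g$-primitive element $x$, with $g^4=1$,
$gx=-xg$ and $x^2=1-g^2$. Its quotient by $1-g^2$ is Sweedler's Hopf algebra. By
Proposition~\ref{forms}, this quotient has an $r$-form $\rho_t$ for each $t\in k$, with
$\rho_t(g,g)=-1$ and $\rho_t(x,x)=t$. The pullback of $\rho_2$ is an $r$-form on $H$, by
Lemmas~\ref{generators} and~\ref{expand}. The cocycle $\sigma$ is the pullback of $\rho_1$, and in
$H^\sigma$ we get $x\cdot x=-x^2+(1-g^2)=0$.
\end{example}

\begin{thebibliography}{EGNO15}

\bibitem[AEG01]{AEG01} N.~Andruskiewitsch, P.~Etingof, S.~Gelaki,
\textit{Triangular Hopf algebras with the Chevalley property},
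Michigan Math.\ J.\ \textbf{49} (2001), 277--298.

\bibitem[AS98]{AS98} N.~Andruskiewitsch, H.-J.~Schneider,
\textit{Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$},
J.\ Algebra \textbf{209} (1998), 658--691.

\bibitem[AS10]{AS10} N.~Andruskiewitsch, H.-J.~Schneider,
\textit{On the classification of finite-dimensional pointed Hopf algebras},
Ann.\ of Math.\ (2) \textbf{171} (2010), 375--417.

\bibitem[An13]{An13} I.~Angiono,
\textit{On Nichols algebras of diagonal type},
J.\ Reine Angew.\ Math.\ \textbf{683} (2013), 189--251.

\bibitem[ABM10]{ABM10} A.~Ardizzoni, M.~Beattie, C.~Menini,
\textit{Cocycle deformations for liftings of quantum linear spaces}, arXiv:1011.0648.

\bibitem[BN17]{BN17} C.-G.~Bontea, D.~Nikshych,
\textit{Pointed braided tensor categories}, arXiv:1701.00510.

\bibitem[Do93]{Do93} Y.~Doi,
\textit{Braided bialgebras and quadratic bialgebras},
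Comm.\ Algebra \textbf{21} (1993), 1731--1749.

\bibitem[DT94]{DT94} Y.~Doi, M.~Takeuchi,
\textit{Multiplication alteration by two-cocycles: the quantum version},
Comm.\ Algebra \textbf{22} (1994), 5715--5732.

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{Tensor categories}, Mathematical Surveys and Monographs \textbf{205}, AMS, 2015.

\bibitem[GM07]{GM07} L.~Grunenfelder, M.~Mastnak,
\textit{Pointed and copointed Hopf algebras as cocycle deformations}, arXiv:0709.0120.

\bibitem[HL10]{HL10} H.-L.~Huang, G.~Liu,
\textit{On quiver-theoretic description for quasitriangularity of Hopf algebras},
J.\ Algebra \textbf{323} (2010), 2848--2863; arXiv:0910.2009.

\bibitem[JS93]{JS93} A.~Joyal, R.~Street,
\textit{Braided tensor categories}, Adv.\ Math.\ \textbf{102} (1993), 20--78.

\bibitem[Ma01]{Ma01} A.~Masuoka,
\textit{Defending the negated Kaplansky conjecture},
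Proc.\ Amer.\ Math.\ Soc.\ \textbf{129} (2001), 3185--3192.

\bibitem[M93]{M93} S.~Montgomery,
\textit{Hopf algebras and their actions on rings},
CBMS Regional Conference Series in Mathematics \textbf{82}, AMS, 1993.

\bibitem[Ne04]{Ne04} A.~Nenciu,
\textit{Quasitriangular pointed Hopf algebras constructed by Ore extensions},
Algebr.\ Represent.\ Theory \textbf{7} (2004), 159--172.

\bibitem[Ni78]{Ni78} W.~D.~Nichols,
\textit{Bialgebras of type one}, Comm.\ Algebra \textbf{6} (1978), 1521--1552.

\end{thebibliography}

\end{document}
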